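\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\haf}{haf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\mathsf{T}}

\title{On the immanants of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The immanants of an $n\times n$ matrix are obtained from its determinant by replacing the sign with an irreducible character of $S_n$. For a matrix of independent uniform signs, we prove that every immanant takes any given value with exponentially small probability, and that with probability $1-o(1)$ all the immanants simultaneously have magnitude $e^{O(n)}\sqrt{n!}$. This extends to every character results known for the determinant and the permanent. For a random symmetric sign matrix we bound the point probabilities of every immanant by $n^{-1/2+o(1)}$. The proofs follow the evolution of minors under the row-and-column exposure that Kwan and Sauermann used for symmetric permanents.
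\end{abstract}

\section{Introduction}

The determinant and the permanent are the two extreme members of a family of matrix parameters, named by Littlewood and Richardson~\cite{LR}. For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the corresponding irreducible character of $S_n$. The \emph{immanant} of an $n\times n$ matrix $A=(a_{ij})$ with respect to $\lambda$ is
\[
\imm_\lambda(A)=\sum_{\pi\in S_n}\chi_\lambda(\pi)\prod_{i=1}^n a_{i,\pi(i)}.
\]
The sign character gives the determinant and the trivial character gives the permanent. The others have been studied in complexity theory~\cite{Bur,Cur}, and they describe the interference of partially distinguishable photons~\cite{Til}.

Let $A_n$ be an $n\times n$ matrix of independent uniform signs. Koml\'os~\cite{Kom} proved that $\Pr(\det A_n=0)=o(1)$. Kahn, Koml\'os and Szemer\'edi~\cite{KKS} showed that this probability is exponentially small, Tikhomirov~\cite{Tik} found the exponential rate, and Tao and Vu~\cite{TV06} showed that typically $|\det A_n|=n^{n/2+o(n)}$. Progress on the permanent has been slower. Tao and Vu~\cite{TV09} proved that it too typically has magnitude $n^{n/2+o(n)}$, and only recently did Hunter, Kwan and Sauermann~\cite{HKS} show that its point probabilities are exponentially small. See also Chen~\cite{Chen} for a recent lower bound on its magnitude, and Koehler and Leung~\cite{KL} for Gaussian entries.

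Let $M_n$ be a uniformly random \emph{symmetric} $n\times n$ sign matrix. Its determinant is nonzero with probability $1-o(1)$ by a theorem of Costello, Tao and Vu~\cite{CTV}, and Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} obtained an exponential bound on the failure probability. For its permanent, Kwan and Sauermann~\cite{KS} obtained the bound $n^{-c}$, together with the typical magnitude.

It is natural to ask whether these phenomena hold for every character. We know of no previous result for general $\lambda$, not even the analogue of Koml\'os' theorem. There are two obstacles. First, most of the monomials can be missing: if $\lambda=(r,r-1,\dots,1)$, then $\chi_\lambda$ vanishes on all permutations with fewer than $r/2$ cycles, which is almost all of them. Second, the arguments for the permanent expose one row at a time and use invariance under permutations of the rows, which a general immanant does not have. In this paper we answer the question for all $\lambda$ at once.

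\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that with probability $1-o(1)$, every partition $\lambda$ of $n$ satisfies
\[
e^{-Cn}\sqrt{n!}\le|\imm_\lambda(A_n)|\le e^{3\sqrt n}\sqrt{n!}.
\]
In particular, all the immanants of $A_n$ have magnitude $n^{n/2+o(n)}$.
\end{thm}

The two bounds have separate proofs. The upper bound is a second moment computation, given in Section~\ref{sec:var}.

\begin{prop}\label{prop:upper}
With probability at least $1-e^{-3\sqrt n}$, we have $|\imm_\lambda(A_n)|\le e^{3\sqrt n}\sqrt{n!}$ for every $\lambda$.
\end{prop}

Most of our work goes into the lower bound, which we prove in the following stronger form.

\begin{thm}\label{thm:lower}
There are absolute constants $C,c>0$ such that for every $n\ge9$, every partition $\lambda$ of $n$, every $z\in\RR$ and every integer $k$ with $\sqrt n\le k\le n/3$,
\[
\Pr\left(|\imm_\lambda(A_n)-z|\le e^{-Cn}n^{-4k}\sqrt{n!}\right)\le Ce^{-ck}.
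\]
\end{thm}

There are at most $e^{\pi\sqrt{2n/3}}\le e^{3\sqrt n}$ partitions of $n$. So Theorem~\ref{thm:main} follows from Proposition~\ref{prop:upper} and a union bound in Theorem~\ref{thm:lower}, with $k=\lceil n/\log n\rceil$. Taking $k=\lfloor n/3\rfloor$ gives
\[
\Pr(\imm_\lambda(A_n)=z)\le e^{-\Omega(n)}
\]
uniformly in $\lambda$ and $z$, which extends the theorems of \cite{KKS} and \cite{HKS} to every character. The exponential order is best possible in this generality, because of the determinant. Similarly, $|\imm_\lambda(A_n)|\le n^{(1/2-\eps)n}$ has exponentially small probability for each fixed $\eps>0$. For the permanent, it is remarked in \cite{HKS} that such a bound can be obtained.

Our method also applies to symmetric matrices, with a polynomial bound.

\begin{thm}\label{thm:sym}
There is an absolute constant $C$ such that for every $n\ge9$, every partition $\lambda$ of $n$ and every $z\in\RR$,
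\[
\Pr(\imm_\lambda(M_n)=z)\le\frac{(\log n)^C}{\sqrt n}.
\]
\end{thm}

For the permanent, this improves the exponent in the point probability bound of \cite{KS}, where it is given as $1/150$, to $1/2-o(1)$. In Section~\ref{sec:concluding} we obtain further results for arbitrary class functions and for hafnians.

\medskip\noindent\textbf{Notation.} Logarithms are natural, and $[m]=\{1,\dots,m\}$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. A \emph{sign vector} is a random vector with independent uniform entries in $\{-1,1\}$. Graphs may have repeated edges but no loops. For graphs $\omega,\omega'$ on the same vertex set, $|\omega|$ is the number of edges and $\omega+\omega'$ is the union, both taken with multiplicity.

\section{Proof of Proposition~\ref{prop:upper}: the second moment of an immanant}\label{sec:var}

The products $\prod_i a_{i,\pi(i)}$ are distinct monomials in independent signs, so they are orthonormal. Since $\chi_\lambda$ is real and irreducible,
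\[
\E\left[\imm_\lambda(A_n)^2\right]=\sum_{\pi\in S_n}\chi_\lambda(\pi)^2=n!.
\]
By Markov's inequality, each $\lambda$ violates the bound with probability at most $e^{-6\sqrt n}$. A union bound over the partitions completes the proof.\qed

\section{Structure of the proofs of Theorems~\ref{thm:lower} and \ref{thm:sym}}

An immanant is unchanged when the \emph{same} permutation is applied to the rows and to the columns. We therefore expose a row and the corresponding column together, even when the entries are independent. This is the process studied by Kwan and Sauermann~\cite{KS}. They follow a large family of minors, each of which is a quadratic polynomial in the new entries, and they use the fact that the coefficients of its quadratic part are themselves minors. The next definition isolates this property.

\begin{defn}\label{def:ladder}
Let $X$ be a finite set, and let $\xi^1,\dots,\xi^m\in\{-1,1\}^X$ be independent sign vectors, called \emph{blocks}. A \emph{ladder of height $m$} is a family of real random variables $D(\omega)$, indexed by the graphs $\omega$ on $X$ with $|\omega|\le m$, with the following properties.
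\begin{itemize}
\item[(L1)] $D(\omega)$ is a function of the first $m-|\omega|$ blocks. It is identically zero if $\omega$ has a vertex of degree greater than two.
\item[(L2)] If $|\omega|<m$ and $\xi=\xi^{m-|\omega|}$, then
\[
D(\omega)=\sum_{\{u,b\}\subseteq X,\ u\ne b}D(\omega+ub)\,\xi_u\xi_b+\sum_{u\in X}\alpha_u(\omega)\xi_u+\beta(\omega),
\]
where $\alpha_u(\omega)$ and $\beta(\omega)$ are functions of the blocks preceding $\xi$.
\end{itemize}
The ladder is \emph{bipartite}, with sides $X_1$ and $X_2$, if $X=X_1\sqcup X_2$, if $D(\omega)$ is identically zero unless $\omega$ is a matching between $X_1$ and $X_2$, and if $\alpha_u(\omega)=0$ whenever $\omega$ covers $u$.
\end{defn}

We call the $D(\omega)$ \emph{minors}. The minors with $|\omega|=m$ are constants, called the \emph{top values}, and $D(\emptyset)$ is the \emph{foot}. We write
\[
W_s=\sum_{|\omega|=s}D(\omega)^2.
\]
If we condition on the first $m-k$ blocks, the minors with $|\omega|\le k$ form a ladder of height $k$. If $m\ge1$, subtracting a constant from the foot gives another ladder. Both operations preserve bipartiteness.

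Our first lemma contains all the representation theory that we need.

\begin{lem}\label{lem:ladder}
Let $n\ge9$ and let $\lambda$ be a partition of $n$. There are an integer $m$ with $n/3\le m\le n/2$ and a set of positions such that, after conditioning on any outcome of the entries in those positions:
\begin{itemize}
\item[(a)] $\imm_\lambda(A_n)$ is the foot of a bipartite ladder of height $m$, with sides of size at most $n$ and with $m!\,W_m\ge e^{-2n}n!$;
\item[(b)] $\imm_\lambda(M_n)$ is the foot of a ladder of height $m$ with a nonzero top value.
\end{itemize}
\end{lem}

The second lemma produces a single large minor when $k$ blocks remain to be exposed.

\begin{lem}\label{lem:grow}
Consider a bipartite ladder of height $m\le n$ with sides of size at most $n$, and let $\sqrt n\le k\le m$. With probability at least $1-Ce^{-ck}$ there is an $\omega$ with $|\omega|=k$ and
\[
|D(\omega)|\ge e^{-Cn}n^{-3k}\sqrt{m!\,W_m}.
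\]
\end{lem}

The third lemma shows that a single large top value is very likely to give a large foot.

\begin{lem}\label{lem:end}
Consider a ladder of height $m\ge2$ with a top value of absolute value at least $\Lambda>0$, and let $z\in\RR$.
\begin{itemize}
\item[(a)] If the ladder is bipartite, then $\Pr\big(|D(\emptyset)-z|\le\Lambda/(2\cdot m!)\big)\le Ce^{-cm}$.
\item[(b)] In general, $\Pr(D(\emptyset)=z)\le C(\log(m+2))^C/\sqrt m$.
\end{itemize}
\end{lem}

The main theorems follow quickly from these three lemmas.

\begin{proof}[Proof of Theorems~\ref{thm:lower} and \ref{thm:sym}]
Consider a ladder as in Lemma~\ref{lem:grow}, with $W_m>0$ and $k\ge2$. Condition on an outcome of the first $m-k$ blocks for which the conclusion of that lemma holds, and apply Lemma~\ref{lem:end}(a) to the resulting ladder of height $k$. Since $k!\le n^k$, we obtain
\begin{equation}\label{eq:combined}
\Pr\left(|D(\emptyset)-z|\le e^{-Cn}n^{-4k}\sqrt{m!\,W_m}\right)\le Ce^{-ck}.
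\end{equation}
Together with Lemma~\ref{lem:ladder}(a), this gives Theorem~\ref{thm:lower}. Theorem~\ref{thm:sym} follows from Lemma~\ref{lem:ladder}(b) and Lemma~\ref{lem:end}(b).
\end{proof}

The division into a growth phase and an endgame follows \cite{TV09,KS}. One difference is that in \cite{KS} most steps are linear, and the quadratic step is reserved for reducing the number of missing rows. Here every step is quadratic, and the minors must record how the missing rows are paired with the missing columns. We measure growth by the sums of squares $W_s$. These are a natural potential (for the determinant, the analogous sums are Gram determinants), and we claim no novelty for using them.

The endgame follows the recursive scheme of Hunter, Kwan and Sauermann~\cite{HKS}, which compares a random linear form with a thinned version of itself. To use it here we need a small-ball comparison for \emph{bilinear} forms (Lemma~\ref{lem:relbil}). In the symmetric case, the cancellations between minors that were the main difficulty in \cite{KS} are handled by a leading monomial argument (Lemma~\ref{lem:leading}).

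\medskip\noindent\textbf{Organization of the rest of the paper.} Section~\ref{sec:tools} contains the anticoncentration inequalities. In Section~\ref{sec:expansion} we prove Lemma~\ref{lem:ladder} and some basic properties of ladders. Lemmas~\ref{lem:grow} and \ref{lem:end} are proved in Sections~\ref{sec:grow} and \ref{sec:end}.

\section{Probabilistic tools}\label{sec:tools}

We use Esseen's inequality (see \cite[Section~7.3]{TVbook}): for a real random variable $Y$ and $r>0$,
\begin{equation}\label{eq:esseen}
\sup_z\Pr(|Y-z|\le r)\le Cr\int_{-1/r}^{1/r}\big|\E e^{itY}\big|\,dt.
\end{equation}
For Theorem~\ref{thm:sym} we also need the following special case of a theorem of Meka, Nguyen and Vu~\cite[Theorem~1.6]{MNV}.

\begin{thm}\label{thm:MNV}
There is an absolute constant $C_0\ge1$ with the following property. Let $Q$ be a multilinear quadratic polynomial in which $\nu\ge3$ monomials of degree two, on pairwise disjoint sets of variables, have nonzero coefficients. Then for a sign vector $\xi$ we have $\Pr(Q(\xi)=0)\le C_0(\log\nu)^{C_0}/\sqrt\nu$.
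\end{thm}

The next two lemmas concern vectors in a finite-dimensional Euclidean space, and are used in the growth phase. The first is a form of the Littlewood--Offord inequality, whose short proof we include.

\begin{lem}\label{lem:veclin}
Let $z,v_1,\dots,v_N$ be vectors with $\sigma^2=\sum_i\|v_i\|^2>0$, and let $r\ge\max_i\|v_i\|$. For a sign vector $\xi$,
\[
\Pr\Big(\Big\|z+\sum_i\xi_iv_i\Big\|\le r\Big)\le Cr/\sigma.
\]
\end{lem}

\begin{proof}
We may assume that every $v_i$ is nonzero. Let $G$ be a standard Gaussian vector, so that $\E e^{i\langle G,w\rangle/r}=e^{-\|w\|^2/(2r^2)}$ for all $w$. Put $p_i=\sigma^2/\|v_i\|^2$, so that $\sum_i1/p_i=1$. By H\"older's inequality, the probability is at most
\[
e^{1/2}\,\E\prod_i\big|\cos(\langle G,v_i\rangle/r)\big|\le e^{1/2}\prod_i\Big(\E\big|\cos(\langle G,v_i\rangle/r)\big|^{p_i}\Big)^{1/p_i}.
\]
The Gaussian $\langle G,v_i\rangle/r$ has standard deviation $\|v_i\|/r\le1$, so its density modulo $\pi$ is at most $Cr/\|v_i\|$. Also $\int_{-\pi/2}^{\pi/2}(\cos\theta)^p\,d\theta\le\sqrt{2\pi/p}$. Hence each expectation on the right is at most $Cr/(\|v_i\|\sqrt{p_i})=Cr/\sigma$.
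\end{proof}

\begin{lem}\label{lem:vecbil}
Let $x,y$ be independent sign vectors, and let
\[
F(y,x)=\sum_{u,b}y_ux_bT_{ub}+\sum_uy_u\alpha_u+\sum_bx_b\alpha'_b+\beta
\]
have vector coefficients, with $\sigma^2=\sum_{u,b}\|T_{ub}\|^2>0$. Suppose that all row sums and column sums of the array $(\|T_{ub}\|^2)$ are at most $\sigma^2/s$. Then for $s^{-1/9}\le\delta\le1$,
\[
\Pr\big(\|F(y,x)\|\le\delta^2\sigma\big)\le C\delta^{1/2}.
\]
\end{lem}

\begin{proof}
Let $y'$ be an independent copy of $y$. Put $V_b=\sum_u(y_u-y'_u)T_{ub}$ and $z=\sum_u(y_u-y'_u)\alpha_u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:decouple}
\Pr\big(\|F(y,x)\|\le\delta^2\sigma\big)^2\le\Pr\Big(\Big\|z+\sum_bx_bV_b\Big\|\le2\delta^2\sigma\Big).
\end{equation}
Condition on $y'$ and apply Lemma~\ref{lem:veclin} to the concatenated vectors $(T_{ub})_b$, whose norms are at most $\sigma/\sqrt s\le\delta\sigma$. This shows that $\sum_b\|V_b\|^2\ge\delta^2\sigma^2$ with probability at least $1-C\delta$.

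Next, with $\sigma_b^2=\sum_u\|T_{ub}\|^2$, we have $\E\|V_b\|^4\le3(\E\|V_b\|^2)^2=12\sigma_b^4$, and $\sum_b\sigma_b^4\le\sigma^4/s\le\delta^9\sigma^4$. By Markov's inequality, $\max_b\|V_b\|\le\delta^2\sigma$ with probability at least $1-12\delta$.

If $y,y'$ satisfy both conditions, Lemma~\ref{lem:veclin} bounds the probability over $x$ in \eqref{eq:decouple} by $2C\delta^2\sigma/(\delta\sigma)$. So the right-hand side of \eqref{eq:decouple} is at most $C\delta$.
\end{proof}

For the endgame we compare sign vectors with sparser random vectors. For an integer $h\ge4$, say that $\eta\in\{-1,0,1\}^N$ is \emph{$h$-thinned} if its coordinates are independent and each takes the values $1$ and $-1$ with probability $1/(8h)$ apiece. Part (a) below is in the spirit of inequalities of Kesten~\cite{Kes} and Hal\'asz~\cite{Hal}, and the proof uses Hal\'asz's level set method.

\begin{lem}\label{lem:rellin}
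Let $v\in\RR^N$ and $r>0$. Let $\xi$ be a sign vector and let $\eta$ be $h$-thinned.
\begin{itemize}
\item[(a)] If $|v_i|\ge r$ for at least $h$ indices $i$, then for all $z\in\RR$,
\[
\Pr(|\xi\cdot v-z|\le r)\le Ch^{-1/4}\Pr(|\eta\cdot v|\le r).
\]
\item[(b)] Otherwise, $\Pr(|\eta\cdot v|\le Nr)\ge3/4$.
\end{itemize}
\end{lem}

\begin{proof}
For (b), with probability at least $3/4$ we have $\eta_i=0$ for all $i$ with $|v_i|\ge r$.

For (a), let $\psi(t)=(\sum_i\sin^2(tv_i))^{1/2}$. This function is continuous, even and subadditive. Put
\[
J=\int_{-2/r}^{2/r}e^{-\psi(t)^2/h}\,dt.
\]
The characteristic function of $2\eta\cdot v$ is $\phi(t)=\prod_i\big(1-\sin^2(tv_i)/(2h)\big)\ge e^{-\psi(t)^2/h}$. By Fourier inversion for the triangle function,
\[
\Pr(|\eta\cdot v|\le r)\ge\E\big(1-|2\eta\cdot v|/r\big)_+=\frac r{2\pi}\int_\RR\Big(\frac{\sin(rt/2)}{rt/2}\Big)^2\phi(t)\,dt\ge crJ.
\]
By \eqref{eq:esseen} and the inequality $|\cos\theta|\le e^{-(\sin^2\theta)/2}$, it now suffices to prove that
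\begin{equation}\label{eq:levels}
\int_{-1/r}^{1/r}e^{-\psi(t)^2/2}\,dt\le Ch^{-1/4}J.
\end{equation}

Let $a=h^{1/4}$ and $\Omega=\{t:|t|\le1/r,\ \psi(t)\le a\}$. Outside $\Omega$ the integrand is at most $e^{-a^2/4}e^{-\psi(t)^2/h}$, so this part contributes at most $e^{-a^2/4}J$.

It remains to bound the measure of $\Omega$. If $|v_i|\ge r$, then $\sin^2(tv_i)$ has average at least $1/4$ on $[0,1/r]$. So $\psi$ reaches the value $\sqrt h/2=a^2/2$ on this interval. By continuity, for each integer $0\le j\le a/6$ there is $t_j\in[0,1/r]$ with $\psi(t_j)=3ja$. On $\Omega+t_j$ we have $|\psi-3ja|\le a$. Thus these translates are disjoint subsets of $[-2/r,2/r]$, and on all of them $\psi\le\frac32\sqrt h$. It follows that $(a/6)|\Omega|\le e^{9/4}J$, which proves \eqref{eq:levels}.
\end{proof}

\begin{lem}\label{lem:relbil}
For every $\eps>0$ there are integers $h,h',H\ge4$ such that the following holds. Let $r>0$, and let $B$ be an $N\times N$ matrix with $|B_{ii}|\ge Nr$ for at least $H$ indices $i$. Let $x,y$ be sign vectors, let $\eta$ be $h$-thinned and let $\eta'$ be $h'$-thinned, all independent. Then for all $\ell,\ell'\in\RR^N$ and $z\in\RR$,
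\[
\Pr\big(|y^\tr Bx+\ell\cdot x+\ell'\cdot y-z|\le r\big)\le\eps\,\Pr\big(|\eta'^\tr B\eta|\le Nr\big).
\]
\end{lem}

\begin{proof}
Let $P^*=\Pr(|\eta'^\tr B\eta|\le Nr)$ and $v(y)=B^\tr y+\ell$. Note that
\[
\eta\cdot v(y)=y\cdot B\eta+\ell\cdot\eta.
\]
Call $y$ \emph{flat} if the set $I(y)=\{i:|v(y)_i|\ge r\}$ has fewer than $h$ elements.

We first treat those $y$ which are not flat. By Lemma~\ref{lem:rellin}(a) applied to $x$, they contribute at most $Ch^{-1/4}\Pr(|\eta\cdot v(y)|\le r)$ to the probability in question. Now fix $\eta$, and apply Lemma~\ref{lem:rellin} with parameter $h'$ to the vector $B\eta$. In both cases of that lemma we get
\[
\Pr_y(|\eta\cdot v(y)|\le r)\le C\Pr_{\eta'}(|\eta'\cdot B\eta|\le Nr).
\]
So the total contribution of these $y$ is at most $Ch^{-1/4}P^*$.

It remains to bound the probability that $y$ is flat. Call $\eta$ \emph{spread} if at least $h'$ coordinates of $B\eta$ have absolute value at least $Nr$. Fix a flat $y$ and condition on the event that $\eta$ vanishes on $I(y)$. This event has probability at least $3/4$, and it implies that $|\eta\cdot v(y)|\le Nr$.

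There are at least $H-h$ indices $i\notin I(y)$ with $|B_{ii}|\ge Nr$. For each of them, whatever the other coordinates of $\eta$ are, one of the two choices $\eta_i=\pm1$ gives $|(B\eta)_i|\ge Nr$. So the fraction of these indices with $|(B\eta)_i|\ge Nr$ has mean at least $1/(8h)$, and it is therefore at least $1/(16h)$ with probability at least $1/(16h)$. Taking $H=h+16hh'$, we conclude that
\[
\frac{3}{64h}\Pr(y\text{ is flat})\le\Pr\big(\eta\text{ is spread and }|\eta\cdot v(y)|\le Nr\big)\le C(h')^{-1/4}P^*.
\]
The last step is Lemma~\ref{lem:rellin}(a), applied to $y$ with $Nr$ in place of $r$.

Altogether the probability is at most $C\big(h^{-1/4}+h(h')^{-1/4}\big)P^*$. We choose $h$ large in terms of $\eps$, and then $h'$ large in terms of $h$ and $\eps$.
\end{proof}

\section{Immanant expansion formulas}\label{sec:expansion}

We begin by locating a conjugacy class on which $\chi_\lambda$ does not vanish. Apart from the condition on 2-cycles, the following is a classical fact about principal hooks.

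\begin{lem}\label{lem:char}
Let $\lambda$ be a partition of $n\ge3$. There is $d\le\sqrt n$ such that $\chi_\lambda$ vanishes on all permutations with fewer than $d$ cycles, and $|\chi_\lambda|\ge1$ on some conjugacy class with exactly $d$ cycles, none of length two.
\end{lem}

\begin{proof}
Write $\lambda=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ in Frobenius notation. Thus $d^2\le n$, and both sequences are nonnegative and strictly decreasing. We use three standard facts about Schur functions $s_\lambda$ and power sums $p_j$ (see \cite[Chapter~I]{Mac}).
\begin{itemize}
\item The coefficient of $p_{\mu_1}p_{\mu_2}\cdots$ in $s_\lambda$ is a positive multiple of the value of $\chi_\lambda$ on the class with cycle type $\mu$, and this value is an integer.
\item Giambelli's formula states that $s_\lambda=\det\big(s_{(a_i\mid b_j)}\big)_{i,j\le d}$.
\item The function $s_{(a\mid b)}$ equals $(-1)^bp_{a+b+1}/(a+b+1)$ plus a combination of products of at least two power sums.
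\end{itemize}
So $s_\lambda$ has no term with fewer than $d$ factors, and its terms with $d$ factors add up to
\[
\pm\det\left(\frac{p_{a_i+b_j+1}}{a_i+b_j+1}\right)_{i,j\le d}.
\]
It remains to find a monomial of this determinant that does not involve $p_2$.

Put $h_i=a_i+b_i+1$, so that $h_i\ge h_{i+1}+2$. Once the first $i-1$ rows and columns are deleted, $p_{h_i}$ occurs only in the top left entry. Hence $p_{h_1}\cdots p_{h_d}$ has a nonzero coefficient, and we are done unless $h_d=2$. In that case $d\ge2$, and the same reasoning shows that
\[
p_{h_1}\cdots p_{h_{d-2}}\cdot p_{a_{d-1}+b_d+1}\cdot p_{a_d+b_{d-1}+1}
\]
has a nonzero coefficient. All its indices are at least three.
\end{proof}

Fix $n\ge9$ and $\lambda$, and let $\ell_1,\dots,\ell_d$ be the cycle lengths given by Lemma~\ref{lem:char}. Put $m=\sum_i\lfloor\ell_i/2\rfloor$, so that $n/3\le(n-d)/2\le m\le n/2$. Let $U=[n-m]$, and call the remaining $m$ indices \emph{late}. We condition on all entries whose two indices are both in $U$ or both late. The $j$th block consists of the entries $a_{uv}$ and $a_{vu}$ with $u\in U$ and $v=n-m+j$.

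Put $w_i=n+1-i$. For a list $P=((u_1,b_1),\dots,(u_s,b_s))$ of $s\le m$ pairs in $U\times U$, define
\begin{equation}\label{eq:minor}
\Delta(P)=\sum_{\substack{\pi\in S_n\\ \pi(u_i)=w_i,\ \pi(w_i)=b_i\ (i\le s)}}\chi_\lambda(\pi)\prod_{j\notin\{u_1,\dots,u_s,w_1,\dots,w_s\}}a_{j,\pi(j)}.
\end{equation}
Only entries of the leading $(n-s)\times(n-s)$ submatrix appear here, so $\Delta(P)$ is a function of the first $m-s$ blocks. It is zero if two of the $u_i$, or two of the $b_i$, coincide. The empty list gives the immanant. The following fact is our substitute for the usual minor expansion.

\begin{fact}\label{fact:expand}
The value of $\Delta(P)$ does not depend on the order of the pairs in $P$. If $s<m$ and $v=n-s$, then
\[
\Delta(P)=\sum_{u,b\in U}a_{uv}a_{vb}\,\Delta\big(P,(u,b)\big)+\sum_{u\in U}a_{uv}\alpha_u+\sum_{b\in U}a_{vb}\alpha'_b+\beta,
\]
where $\alpha_u,\alpha'_b,\beta$ are functions of the first $m-s-1$ blocks, and $\alpha_{u_i}=\alpha'_{b_i}=0$ for all $i\le s$.
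\end{fact}

\begin{proof}
Reordering $P$ amounts to conjugating each $\pi$ by a permutation of $\{w_1,\dots,w_s\}$. This changes neither $\chi_\lambda(\pi)$ nor the product in \eqref{eq:minor}.

For the expansion, group the permutations according to $u=\pi^{-1}(v)$ and $b=\pi(v)$. Necessarily $u\notin\{u_1,\dots,u_s\}$ and $b\notin\{b_1,\dots,b_s\}$. The permutations with given $u,b\in U$ contribute $a_{uv}a_{vb}\Delta(P,(u,b))$. If $u$ or $b$ is late, the corresponding entry has been conditioned on, so the term involves at most one entry of the block of $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Choose a permutation $\pi_0$ with cycle lengths $\ell_1,\dots,\ell_d$, whose $i$th cycle contains $\lfloor\ell_i/2\rfloor$ late indices, and which maps no late index to a late index. Let $P_0$ list the $m$ pairs $(\pi_0^{-1}(w_i),\pi_0(w_i))$. As a directed graph on $U$, it has $d$ components: a directed cycle for each even $\ell_i$, and a directed path (possibly a single vertex) for each odd $\ell_i$.

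If $\pi$ appears in the sum defining $\Delta(P_0)$, then each component lies within one cycle of $\pi$, and every cycle of $\pi$ meets $U$. So $\pi$ has at most $d$ cycles, with equality only if it maps the last vertex of each path to the first, that is, only if $\pi=\pi_0$. By Lemma~\ref{lem:char},
\begin{equation}\label{eq:top}
\Delta(P_0)=\chi_\lambda(\pi_0)\prod_{\text{paths}}a_{\text{last vertex},\,\text{first vertex}},\qquad\text{so}\quad|\Delta(P_0)|\ge1.
\end{equation}

(a) Let $X_1$ and $X_2$ be two copies of $U$. In the block of $v$, the coordinate $u\in X_1$ is $a_{uv}$ and the coordinate $b\in X_2$ is $a_{vb}$. If all edges of $\omega$ go between $X_1$ and $X_2$, let $D(\omega)=\Delta(P)$, where $P$ lists these edges. Otherwise let $D(\omega)=0$. By Fact~\ref{fact:expand} this is a bipartite ladder.

An automorphism of the directed graph $P_0$ is determined by the images of one vertex from each component. So relabelling $U$ gives at least $(n-m)!/n^d$ different directed graphs, each satisfying \eqref{eq:top}. Hence
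\[
m!\,W_m\ge m!\,(n-m)!\,n^{-d}\ge2^{-n}n^{-\sqrt n}n!\ge e^{-2n}n!.
\]

(b) Let $X=U$, with coordinates $a_{uv}=a_{vu}$ in the block of $v$. Let $D(\omega)$ be the sum of $\Delta(P)$ over all $2^{|\omega|}$ ways of orienting the edges of $\omega$. If $\omega$ has a vertex of degree greater than two, every term vanishes. Summing the expansion in Fact~\ref{fact:expand} over orientations gives (L2), where the terms with $u=b$ join the constant term because $a_{uv}^2=1$. So $D$ is a ladder.

Since no $\ell_i$ equals two, $P_0$ has no loops. Let $\omega_0$ be its underlying graph. An orientation of $\omega_0$ can contribute to $D(\omega_0)$ only if it makes each component a directed path or cycle. For any such orientation \eqref{eq:top} applies, and gives the same value because the matrix is symmetric. So $D(\omega_0)$ is a positive multiple of $\Delta(P_0)$.
\end{proof}

From now on we work with general ladders. The next fact is immediate from Definition~\ref{def:ladder}, and it is what makes an induction on the height possible.

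\begin{fact}\label{fact:closure}
Let $D$ be a ladder of height $m$, let $\omega_1,\dots,\omega_q$ be graphs with $s\le m$ edges each, and let $c_1,\dots,c_q\in\RR$. Then $D'(\omega)=\sum_ic_iD(\omega+\omega_i)$ defines a ladder of height $m-s$, on the first $m-s$ blocks. It is bipartite if $D$ is.
\end{fact}

Finally, we show in two ways that a nonzero minor is likely to have a nonzero descendant. The first is the analogue of an observation of Tao and Vu~\cite{TV09}.

\begin{lem}\label{lem:siblings}
In a bipartite ladder of height $m$, let $\omega$ be a matching between the sides with $s\ge1$ edges. Condition on the first $m-s$ blocks, and on the coordinates of the next block that are not covered by $\omega$. Then the $s$ minors $D(\omega-e)$, for $e\in\omega$, are independent, and each has absolute value at least $|D(\omega)|$ with probability at least $1/4$.
\end{lem}

\begin{proof}
Let $e=ub$ and $\xi=\xi^{m-s+1}$. In a bipartite ladder, the expansion (L2) of $D(\omega-e)$ involves no coordinate covered by $\omega-e$. So after the conditioning it has the form $D(\omega)\xi_u\xi_b+c_1\xi_u+c_2\xi_b+c_3$. Its correlation with $\xi_u\xi_b$ is $D(\omega)$, so one of its four values has absolute value at least $|D(\omega)|$. Different edges use disjoint coordinates.
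\end{proof}

Without bipartiteness this independence fails. We use instead the standard bound on the size of a zero set in terms of leading monomials.

\begin{lem}\label{lem:leading}
In a ladder of height $m$, condition on an outcome of the first $m-s$ blocks for which $W_s>0$, where $s\ge1$. Then $\Pr(W_{s-1}=0)\le(3/4)^{s/3}$.
\end{lem}

\begin{proof}
Order the multilinear monomials in $\xi=\xi^{m-s+1}$ first by degree and then lexicographically. This orders the possible edges $ub$, through the monomials $\xi_u\xi_b$. Assign real weights to the edges, strictly increasing in this order. Among all $\omega$ with $|\omega|=s$ and $D(\omega)\ne0$, choose one of maximum total weight.

If $e\in\omega$ and $e'$ is a larger edge, then $D(\omega-e+e')=0$ by maximality. So, by (L2), the leading monomial of $D(\omega-e)$ is the monomial of $e$. By (L1) the graph $\omega$ has maximum degree at most two, so it contains a matching $e_1,\dots,e_j$ with $j\ge s/3$.

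Let $Z\subseteq\{-1,1\}^X$ be the set where $D(\omega-e_1),\dots,D(\omega-e_j)$ all vanish. On $Z$, a multilinear monomial divisible by the monomial of some $e_i$ equals a linear combination of smaller ones. (Reducing with $\xi_u^2=1$ only lowers the degree.) Hence the functions on $Z$ are spanned by the multilinear monomials divisible by none of these $j$ monomials. There are $(3/4)^j2^{|X|}$ of them, so $|Z|\le(3/4)^j2^{|X|}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:grow}: growing a single heavy minor}\label{sec:grow}

We may assume that $n$ is large and that $W_m>0$. We show that each new block typically multiplies the sum of squares $W_s$ by a factor of order at least $s$, and almost never multiplies it by much less than $s/n^2$. In the next two claims, $k<s\le m$, and we condition on an outcome of the first $m-s$ blocks with $W_s>0$. Let $L=\log(16n^2)$.

\begin{claim}\label{claim:safe}
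We have $W_{s-1}\ge e^{-L}sW_s$ with probability at least $1-2e^{-s/32}$.
\end{claim}

\begin{proof}
Call a matching $\omega$ with $s$ edges \emph{good} if $|D(\omega-e)|\ge|D(\omega)|$ for at least $s/8$ of its edges. By Lemma~\ref{lem:siblings} and Hoeffding's inequality, each $\omega$ is good with probability at least $1-e^{-s/32}$. By Markov's inequality, with probability at least $1-2e^{-s/32}$ the good matchings account for at least half of $W_s$. A matching with $s-1$ edges arises as $\omega-e$ in at most $n^2$ ways, so in this case $n^2W_{s-1}\ge(s/8)(W_s/2)$.
\end{proof}

\begin{claim}\label{claim:typical}
For $0\le a\le\frac49\log s$, we have $\Pr(W_{s-1}\le e^{-a}sW_s)\le Ce^{-a/8}$.
\end{claim}

\begin{proof}
Let $y$ and $x$ be the restrictions of $\xi^{m-s+1}$ to $X_1$ and $X_2$. Let $F=(D(\omega'))_{|\omega'|=s-1}$, so that $\|F\|^2=W_{s-1}$. By (L2), $F$ has the form in Lemma~\ref{lem:vecbil}, with $T_{ub}=(D(\omega'+ub))_{\omega'}$. Therefore
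\[
\|T_{ub}\|^2=\sum_{|\omega|=s,\ ub\in\omega}D(\omega)^2.
\]
Only matchings contribute to these sums. So $\sigma^2=sW_s$, and every row sum and column sum of $(\|T_{ub}\|^2)$ is at most $W_s=\sigma^2/s$. Now apply Lemma~\ref{lem:vecbil} with $\delta=e^{-a/4}$.
\end{proof}

Define $Y_s\in[0,L]$ by truncating $\log(sW_s/W_{s-1})$ to this interval, with $Y_s=0$ if $W_s=0$ and $Y_s=L$ if $W_{s-1}=0<W_s$. Since $s\ge\sqrt n$, Claim~\ref{claim:typical} gives
\[
\E\big[Y_s\mid\xi^1,\dots,\xi^{m-s}\big]\le8C+CLs^{-1/18}\le C_1
\]
for an absolute constant $C_1$. As $e^t\le1+2t$ on $[0,1]$, the conditional expectation of $e^{Y_s/L}$ is at most $e^{2C_1/L}$. Multiplying these bounds and applying Markov's inequality,
\[
\Pr\Big(\sum_{s=k+1}^mY_s\ge2C_1n+kL\Big)\le e^{-k}.
\]
By Claim~\ref{claim:safe} and a union bound, with probability at least $1-Ce^{-k/32}$ we have $W_{s-1}\ge e^{-Y_s}sW_s$ for all $k<s\le m$. So, with probability at least $1-Ce^{-k/32}$,
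\[
W_k\ge e^{-2C_1n}(16n^2)^{-k}\,\frac{m!}{k!}\,W_m\ge e^{-Cn}n^{-3k}\,m!\,W_m.
\]
There are at most $n^{2k}$ matchings with $k$ edges between the sides, so one of them satisfies $D(\omega)^2\ge e^{-Cn}n^{-5k}\,m!\,W_m$. This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:end}: survival of heavy minors}\label{sec:end}

By scaling and shifting we may assume that $\Lambda=1$ and $z=0$. We treat the two parts together for as long as possible. In case (a), let $r_j=1/(2\cdot j!)$ and consider only bipartite ladders. In case (b), let $r_j=0$ and consider all ladders. Let $f(m)$ be the supremum of
\[
\Pr\big(|D(\emptyset)|\le r_m\big)
\]
over the ladders of height $m$ that have a top value of absolute value at least $1$. Note that $f(0)=0$. We will bound $f(m)$ in terms of its earlier values, following the scheme of \cite{HKS}.

We first fix some absolute constants. Let $\rho=(3/4)^{1/3}$ and $\tau=1-\prod_{s\ge1}(1-\rho^s)<1$. Choose $0<\delta<1/4$ with $\tau/(1-\delta)\le1-4\delta$. Since $\rho e^{1/20}<1$, we can choose $t\ge2$ such that
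\begin{equation}\label{eq:t}
\frac2\delta\sum_{s>t}\rho^se^{s/20}\le\delta\qquad\text{and}\qquad\sqrt{s+1}\le e^{s/20}\text{ for all }s>t.
\end{equation}
Let $\gamma=\delta/(2t)$.

Now fix a ladder of height $m>t$, and a graph $\omega^*$ with edges $e_1,\dots,e_m$ such that $|D(\omega^*)|\ge1$. Say that a graph $\omega$ is \emph{heavy} if $|D(\omega)|>r_{m-|\omega|}$. For $S\subseteq[m]$, let $\omega_S$ consist of the edges $e_i$ with $i\in S$, and say that $S$ is heavy if $\omega_S$ is. We use two families of events.
\begin{itemize}
\item $\cE_s$ is the event that some graph with $s$ edges is heavy.
\item For $s\ge1$, $\cM_s$ is the event that at least a $2\gamma\min(s,t)$ fraction of the $s$-element subsets of $[m]$ are heavy. We also put $\cM_0=\cE_0$.
\end{itemize}
Both events are determined by the first $m-s$ blocks. The event $\cE_m$ always holds, and our aim is to bound $\Pr(\overline{\cE_0})$.

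For $|S|=s$, Fact~\ref{fact:closure} shows that $D(\omega_S)$ is the foot of a ladder of height $m-s$ which has $D(\omega^*)$ as a top value. So $S$ fails to be heavy with probability at most $f(m-s)$. By Markov's inequality, for $s\ge1$,
\begin{equation}\label{eq:markov}
\Pr(\overline{\cM_s})\le f(m-s)/(1-\delta).
\end{equation}
The sequence $r_j$ is non-increasing. So Lemma~\ref{lem:siblings} in case (a), and Lemma~\ref{lem:leading} in case (b), give
\begin{equation}\label{eq:survive}
\Pr\big(\overline{\cE_{s-1}}\mid\xi^1,\dots,\xi^{m-s}\big)\le\rho^s\qquad\text{whenever }\cE_s\text{ holds}.
\end{equation}

\begin{claim}\label{claim:recursion}
We have
\[
\Pr(\overline{\cE_0})\le(1-4\delta)f(m-t)+\frac1\delta\sum_{s=t+1}^m\rho^sf(m-s)+\sum_{s=1}^t\Pr(\cM_s\setminus\cM_{s-1})+\sum_{s=t+1}^m\Pr(\cM_s\setminus\cE_{s-1}).
\]
\end{claim}

\begin{proof}
Suppose that $\cE_0$ fails. There are three possibilities.

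First, $\cM_t$ may hold. Then $\cM_s\setminus\cM_{s-1}$ holds for some $1\le s\le t$.

Second, $\cM_t$ may fail while $\cE_t$ holds. Given any such outcome of the first $m-t$ blocks, repeated use of \eqref{eq:survive} shows that $\cE_0$ fails with probability at most $\tau$. By \eqref{eq:markov}, this possibility contributes at most $(1-4\delta)f(m-t)$.

Third, $\cE_t$ may fail. Then $\cE_s\setminus\cE_{s-1}$ holds for some $s>t$. By \eqref{eq:markov} and \eqref{eq:survive}, the probability that this happens and $\cM_s$ fails is at most $\rho^sf(m-s)/(1-\delta)\le\rho^sf(m-s)/\delta$. Otherwise $\cM_s\setminus\cE_{s-1}$ holds.
\end{proof}

It remains to estimate the last two sums. A set $S'\subseteq[m]$ of size $s-1$ has $N=m-s+1$ supersets of size $s$. Call $S'$ \emph{rich} if at least $\gamma N$ of them are heavy. Richness is determined by the first $m-s$ blocks. By averaging, the fraction of sets of size $s-1$ that are rich is at least the fraction of sets of size $s$ that are heavy, minus $\gamma$. In particular, if $\cM_s$ holds then some set of size $s-1$ is rich. Moreover, if $s\le t$ and $\cM_s\setminus\cM_{s-1}$ holds, then at least a $\gamma$ fraction of the sets of size $s-1$ are rich but not heavy. By Markov's inequality,
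\begin{equation}\label{eq:rich}
\Pr(\cM_s\setminus\cM_{s-1})\le\frac1\gamma\max_{|S'|=s-1}\Pr(S'\text{ is rich but not heavy})\qquad(1\le s\le t).
\end{equation}

\subsection{The bipartite case}

Apply Lemma~\ref{lem:relbil} with $\eps=\gamma\delta/(4t)$ to obtain $h,h',H$, and put $\theta=1/(16hh')$. Here $\omega^*$ is a matching, and we write $e_i=u_ib_i$ with $u_i\in X_1$ and $b_i\in X_2$.

\begin{claim}\label{claim:gain}
If $\gamma(m-t)\ge H$ and $1\le s\le t$, then
\[
\Pr(\cM_s\setminus\cM_{s-1})\le\frac{\delta}{4t}\Big(f(m-s)+(1-\theta)^{m-s}\Big).
\]
\end{claim}

\begin{proof}
Fix $S'$ of size $s-1$, and let $N=m-s+1$. Define an $N\times N$ matrix $B$, which is a function of the first $m-s$ blocks, by
\[
B_{ij}=D(\omega_{S'}+u_ib_j)\qquad(i,j\in[m]\setminus S').
\]
Condition on an outcome of these blocks for which $S'$ is rich. Then at least $H$ diagonal entries of $B$ exceed $r_{N-1}=Nr_N$ in absolute value.

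Condition also on all coordinates of the next block $\xi$ other than $y_i=\xi_{u_i}$ and $x_i=\xi_{b_i}$ for $i\notin S'$. By (L2), $D(\omega_{S'})$ is then $y^\tr Bx$ plus an affine function of $(x,y)$. We apply Lemma~\ref{lem:relbil} with $r=r_N$ and average over the conditioning, to obtain
\[
\Pr(S'\text{ is rich but not heavy})\le\eps\,\Pr\big(|\eta'^\tr B\eta|\le r_{m-s}\big).
\]
Here $\eta$ and $\eta'$ are independent of the blocks.

With probability $1-(1-\theta)^N$ there is an index $q$ with $\eta'_q\eta_q\ne0$. Fix such an outcome of $\eta,\eta'$. By Fact~\ref{fact:closure}, $\eta'^\tr B\eta$ is the foot of the bipartite ladder
\[
D'(\omega)=\sum_{i,j\notin S'}\eta'_i\eta_j\,D(\omega+\omega_{S'}+u_ib_j),
\]
which has height $m-s$. When $\omega=\omega^*-\omega_{S'}-e_q$, the graph $\omega+\omega_{S'}+u_ib_j$ is a matching only for $i=j=q$. So $D'$ has the top value $\pm D(\omega^*)$, and its foot has absolute value at most $r_{m-s}$ with probability at most $f(m-s)$. The claim now follows from \eqref{eq:rich}.
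\end{proof}

\begin{claim}\label{claim:tail}
For $t<s\le m$, we have $\Pr(\cM_s\setminus\cE_{s-1})\le\rho^sf(m-s+1)/\delta$.
\end{claim}

\begin{proof}
Condition on an outcome of the first $m-s$ blocks for which $\cM_s$ holds. If $S$ is a heavy set of size $s$ and $i\in S$, then Lemma~\ref{lem:siblings} gives
\[
\Pr(\overline{\cE_{s-1}})\le(3/4)^{s-1}\Pr(S\setminus\{i\}\text{ is not heavy}).
\]
Average this over all such pairs $(S,i)$, which form at least a $\delta$ fraction of all pairs with $i\in S$ and $|S|=s$. This bounds $\Pr(\overline{\cE_{s-1}})$ by $\delta^{-1}(3/4)^{s-1}$ times the average, over all $S'$ of size $s-1$, of the conditional probability that $S'$ is not heavy. Taking expectations over the first $m-s$ blocks, the latter average contributes at most $f(m-s+1)$. Finally, $(3/4)^{s-1}\le\rho^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:end}(a)]
Choose $0<c\le1/20$ with $e^{ct}\le1+\delta$ and $e^{-c}\ge1-\theta$. Let $m_0=t+\lceil H/\gamma\rceil$ and $K=e^{cm_0}$. We prove by induction that $f(m)\le Ke^{-cm}$, which is trivial for $m\le m_0$. For larger $m$, Claims~\ref{claim:recursion}, \ref{claim:gain} and \ref{claim:tail} give
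\[
\frac{f(m)}{Ke^{-cm}}\le(1-4\delta)e^{ct}+\frac2\delta\sum_{s>t}\rho^se^{cs}+\frac\delta2e^{ct}\le(1-3\delta)+\delta+\delta\le1,
\]
where we used \eqref{eq:t}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Lemma~\ref{lem:end}(b)]
Let $g(j)=(\log(j+2))^{C_0+1}/\sqrt{j+1}$, with $C_0$ as in Theorem~\ref{thm:MNV}, and let $m$ be large.

Suppose that $s\le20\log m$, and condition on an outcome of the first $m-s$ blocks for which a given set $S'$ of size $s-1$ is rich. By (L2), at least $\gamma m/2$ of the edges $e_i$ correspond to monomials with nonzero coefficients in $D(\omega_{S'})$. As $\omega^*$ has maximum degree at most two, at least $\gamma m/6$ of these edges are pairwise disjoint. By Theorem~\ref{thm:MNV}, $S'$ fails to be heavy with probability at most $C(\log m)^{C_0}/\sqrt m$.

Up to a constant factor, this bounds each term with $s\le20\log m$ in the last two sums of Claim~\ref{claim:recursion}. Indeed, for $s\le t$ we use \eqref{eq:rich}, and for $s>t$ we use that $\cM_s$ provides a rich set. By \eqref{eq:survive}, the terms with $s>20\log m$ add up to at most $C/m$. Hence there is an absolute constant $K'$ such that, for large $m$,
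\[
f(m)\le(1-4\delta)f(m-t)+\frac1\delta\sum_{s=t+1}^m\rho^sf(m-s)+K'g(m).
\]

For large $m$ we have $g(m-t)\le(1+\delta)g(m)$. For $t<s\le m$ we have $g(m-s)\le\sqrt{s+1}\,g(m)\le e^{s/20}g(m)$. Choose $K\ge K'/\delta$ so large that $f(m)\le Kg(m)$ for the finitely many $m$ to which these estimates do not apply. By induction and \eqref{eq:t},
\[
f(m)\le\big((1-3\delta)+\delta+\delta\big)Kg(m)\le Kg(m)
\]
for all the remaining $m$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that the basic anticoncentration properties of the determinant of $A_n$ are shared by all its immanants. The point probability bound does not require irreducibility. Let $\chi$ be any nonzero real class function on $S_n$, and let $d$ be the least number of cycles of a permutation on which $\chi$ is nonzero. The construction in the proof of Lemma~\ref{lem:ladder}(a), in which 2-cycles cause no difficulty, gives a bipartite ladder of height at least $(n-d)/2$ with a nonzero top value. So Lemma~\ref{lem:end}(a) yields
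\[
\sup_z\Pr\Big(\sum_{\pi\in S_n}\chi(\pi)\prod_{i=1}^na_{i,\pi(i)}=z\Big)\le Ce^{-c(n-d)}.
\]
For example, the Hamilton cycle polynomial of $A_n$ has exponentially small point probabilities.

Ladders also arise in other ways. For even $n$, the \emph{hafnian} $\haf(M_n)$ is the sum, over all perfect matchings of $[n]$, of the product of the corresponding entries. Its second moment is $(n-1)!!\le n^{n/2}$, so the next proposition shows that typically $|\haf(M_n)|=e^{O(n)}n^{n/4}$.

\begin{prop}
For even $n$, $z\in\RR$ and integers $k$ with $\sqrt n\le k\le n/4$,
\[
\Pr\left(|\haf(M_n)-z|\le e^{-Cn}n^{-4k}n^{n/4}\right)\le Ce^{-ck}.
\]
\end{prop}

\begin{proof}
Let $m=\lfloor n/4\rfloor$. Choose disjoint sets $X_1,X_2$ of $m$ indices each, and $m$ further disjoint pairs of indices $(v_j,v'_j)$. The $j$th block consists of the entries joining $v_j$ to $X_1$ and $v'_j$ to $X_2$, and we condition on all other entries. For a matching $\omega$ between $X_1$ and $X_2$, let $D(\omega)$ be the hafnian of the principal submatrix obtained by deleting the indices covered by $\omega$ and the last $|\omega|$ pairs. For other graphs let $D(\omega)=0$.

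Expanding along the last remaining pair shows that $D$ is a bipartite ladder. Each of the $m!$ perfect matchings between $X_1$ and $X_2$ leaves zero or two indices, and so has top value $\pm1$. Thus $\sqrt{m!\,W_m}=m!\ge e^{-Cn}n^{n/4}$, and \eqref{eq:combined} applies.
\end{proof}

Several questions remain. We do not know whether the factor $e^{-Cn}$ in Theorem~\ref{thm:main} can be replaced by $e^{-o(n)}$. We have also not proved an exponential bound in Theorem~\ref{thm:sym}: Lemma~\ref{lem:relbil} uses the bilinear structure in an essential way, and we have no substitute for general quadratic forms. For the permanent, this problem is raised in \cite{HKS}.

Finally, it would be interesting to determine the typical magnitude of $\imm_\lambda(M_n)$, which should depend on $\lambda$. For even $n$, the mean of $\imm_\lambda(M_n)$ is $(n-1)!!\,\chi_\lambda(\iota)$, where $\iota$ is an involution without fixed points. Column orthogonality gives $\sum_\lambda\chi_\lambda(\iota)^2=2^{n/2}(n/2)!$. So for some $\lambda$ the mean has absolute value $n^{3n/4+o(n)}$, far larger than the typical determinant or permanent.

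\end{document}
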